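# Real-time arbitrary waveform generation at logarithmic cost in the number of chirped tones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real-time arbitrary waveform generation (AWG) for optical tweezer arrays requires many radio-frequency (rf) tones to follow individual frequency trajectories. Direct additive synthesis spends $N$ oscillator evaluations on each sample of an $N$-tone waveform. We show that $O(\log(N/\varepsilon))$ operations per sample and $O(N)$ memory suffice, with worst-case error $\varepsilon$ times the sum of the amplitudes. The tones must not cross, and their frequencies must be polynomials of bounded degree on common segments of at least $N$ samples. No further limit is placed on the chirp rate. For inverse-polynomial $\varepsilon$, this cost is optimal among linear algorithms with bounded coefficients. For tones that cross arbitrarily, on segments of $T\ge N$ samples, the cost grows by a factor $O(1+(N^2/T)^{1/3})$. As an explicit case, 10,000 tones can be chirped simultaneously within a 100 MHz band in 3.7 ms, at 280 megasamples per second (MS/s), with fewer than 45 oscillator evaluations and 600 further floating-point operations per sample. All results are proved operation counts in exact arithmetic. No measurements are reported.

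## I. Introduction

Waveforms made of many independently controlled tones appear in music synthesis, detector readout and neutral-atom quantum computing. In the last of these, each tone sent to an acousto-optic deflector (AOD) produces one tweezer, and chirping the tone moves an atom. The required moves are known only after the array has been imaged. The waveform must therefore be assembled from stored pieces [1] or computed on the fly. Three approaches to such computations are relevant here.

*Direct synthesis* evaluates every tone at every sample. Tu and Subhankar [2] ran it on a graphics processing unit (GPU). At 280 MS/s they streamed 55 simultaneous chirps, or 76 at reduced precision, and they moved a 10,000-tone waveform by chirping it group by group. Mittenbühler *et al.* [3] later streamed 50 tones on each of two channels at 700 MS/s, with latency below 257 µs. Other real-time generators are described in [4], [5]. The work per sample in direct synthesis is proportional to $N$.

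*Subband and frame-based synthesis* shares work between tones. Multirate and polyphase banks [6], [7] compute each tone at a low rate inside a fixed subband. Inverse fast Fourier transform (FFT) synthesis [8], and its extension to chirps [9], writes each tone into a few bins of a short-time spectrum. Both lose efficiency when tones move quickly. A tone that crosses the band in $T$ samples occupies about $1+H^2/T$ bins in a frame of length $H$. Even with the best $H$, this costs of order $N/\sqrt T$ per sample.

*Butterfly algorithms* [10]–[12] evaluate oscillatory sums by removing a reference phase and interpolating what remains. The closest to our problem is Ying's transform [10]. It takes $O(n\log n)$ operations at fixed accuracy when sources and targets lie on piecewise smooth curves in the plane. A sum of chirps with a common profile is a planar Fourier sum of this type if its parameters lie on such a curve. Each of the $\log n$ levels, however, carries a factor polynomial in an expansion order that grows with the accuracy.

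Here we use a feature of tweezer transport that direct synthesis ignores: the tweezers normally keep their order, so that atoms do not collide. We show that ordered trajectories lie on a short path in the space of polynomials, however irregularly the moves vary from tone to tone. We then merge neighboring tones along this path with windowed FFTs. The size of the merged groups is squared at each stage, so only $O(\log\log N)$ stages are needed. The accuracy then enters the cost additively, as $\log N+\log(1/\varepsilon)$. This is the cost of a nonuniform FFT for static tones [13]. We know of no earlier bound of this form for independently chirped tones.

| Method | Order of operations per sample, fixed $\varepsilon$ | At $T=N$ |
|---|---|---|
| Direct synthesis | $N$ | $N$ |
| Inverse-FFT frames, by the count above | $\log N+N/\sqrt T$ | $N^{1/2}$ |
| This paper, crossings allowed | $\big(1+(N/\sqrt T)^{2/3}\big)\log N$ | $N^{1/3}\log N$ |
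| This paper, no crossings | $\log N$ | $\log N$ |

Section II develops the merge operation, and Sec. III fixes the cost model. Section IV builds Playback and Streaming pathways, named after those of [2], and proves the main result, Theorem 2. Section V gives the lower bound and the 10,000-tone count.

## II. Theory

Write $e(u)=\exp(2\pi iu)$ and measure time in sample periods. The target waveform is

$$V(t)=\sum_{j=1}^N a_j(t)\,e(\phi_j(t)),\qquad f_j=\phi_j', \tag{1}$$

and the digital-to-analog converter (DAC) receives $\operatorname{Im}V$ at integer times.

A *segment* is an interval with integer endpoints on which each $f_j$ is a real polynomial with values in $[0,\tfrac12]$ and each $a_j$ is a complex polynomial, all of degree at most $d$. Minimum-jerk moves have $d=5$. The tones are *non-crossing* if they are indexed on each segment so that $f_1\le\dots\le f_N$ throughout it.

We put $A=\sum_j\max|a_j|$, with maxima taken over the current segment, and assume $N\ge2$ and $0<\varepsilon\le\frac14$. Amplitudes are taken to be constant until Sec. IV-C. For a group $S$ of tones, $V_S$ and $A_S$ denote the sums restricted to $S$.

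### A. Interpolation on one frame

Let $Q$ be even and let $8\le G\le Q$. The number $G$ counts guard bins. Define $\alpha=2\pi G$ and

$$w(z)=\sqrt{\frac\alpha\pi}\int_{-1/4}^{1/4}e^{-\alpha(z-y)^2}\,dy,\qquad x_m=\frac{m-(Q-1)/2}{Q}\quad(0\le m<Q).$$

Let $\mathcal D$ be the rectangle $|\operatorname{Re}z|\le\frac12$, $|\operatorname{Im}z|\le\frac14$. For $\kappa\in\mathbb Z+\frac12$, let $I_\kappa g$ be the trigonometric polynomial that agrees with $g$ at the nodes $x_m$ and uses the $Q$ integer frequencies $n$ with $|n-\kappa|<Q/2$. Set

$$\eta=3e^{-\pi G/8},\qquad \mu=2.01\,(3+\ln Q). \tag{2}$$

**Lemma 1.** *Let $x$ be real with $|x|\le\frac14$.*

*(a) If $\theta$ is a real polynomial with $|\theta'(z)-\kappa|\le(Q-G)/2$ on $\mathcal D$, then*

$$\left|e(\theta(x))-\frac{I_\kappa[w\,e(\theta)](x)}{w(x)}\right|\le\eta .$$

*(b) For any data $g(x_m)$, we have $|I_\kappa[wg](x)|/w(x)\le\mu\max_m|g(x_m)|$.*

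The proof is in the Appendix. It adapts the contour argument used for sampling series with a Gaussian multiplier [14].

### B. Merging groups of tones

Let a *parent* group be a disjoint union of *child* groups. We are given samples of each child's waveform on the grid $\Delta\mathbb Z$, and we want the parent's waveform on a finer grid $\Delta'\mathbb Z$. Put $H=Q\Delta$ and $Q'=H/\Delta'$, where $Q$ and $Q'$ are powers of two.

The parent is assigned a real polynomial phase $\psi$, its *carrier*. Each child $S$ is assigned a real polynomial *reference frequency* $\rho_S$.

A frame starts at a time $t_0\in(H/2)\mathbb Z$. Its center is $c=t_0+(Q-1)\Delta/2$, and its local time is $x=(t-c)/H$. The input times $t_0+m\Delta$ are then exactly the nodes $x_m$. In each frame we do the following.

1. Multiply each child's $Q$ samples by $w(x)\,e(-\psi(t))/Q$ and take a $Q$-point FFT.
2. For child $S$, set $\kappa_S=\lfloor H(\rho_S-\psi')(c)\rfloor+\frac12$. For each integer $n$ with $|n-\kappa_S|<Q/2$, add FFT entry $n\bmod Q$ to entry $n\bmod Q'$ of an initially zero array belonging to the parent.
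3. Take the unnormalized $Q'$-point inverse FFT of that array. Keep the outputs with $-\frac14\le x<\frac14$, and multiply them by $e(\psi(t))/w(x)$.

The kept intervals tile the time axis. Copying bins between FFTs of different sizes is familiar from fast-convolution filter banks [15], and dividing by a window is familiar from [13]. Here the subbands follow the tones, and the carrier removes their common chirp, as in [11].

**Lemma 2.** *Suppose that, in every frame used, each child $S$ and each tone $j\in S$ satisfy*

$$|f_j(t)-\rho_S(t)|\le b,\qquad |\rho_S'(t)-\psi''(t)|\le\beta\qquad(t\in c+H\mathcal D),$$

*where*

$$Hb+0.56\,H^2\beta+\tfrac12\le\frac{Q-G}{2}. \tag{3}$$

*If the samples of each child $S$ have error at most $\delta A_S$, then the parent's samples have error at most $(\eta+\mu\delta)\sum_SA_S$.*

*Proof.* In the basis $e(n(t-t_0)/H)$, the coefficient of frequency $n$ in the interpolant is FFT entry $n\bmod Q$. On the output grid, this basis function depends only on $n\bmod Q'$. Steps 1–3 therefore return exactly

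$$\frac{e(\psi)}{w}\sum_S I_{\kappa_S}\big[w\,e(-\psi)\,\widetilde V_S\big],$$

where $\widetilde V_S$ denotes the input samples.

For $j\in S$ put $\theta(z)=(\phi_j-\psi)(c+Hz)$. On $\mathcal D$ we have $|z|\le\sqrt5/4<0.56$, so

$$|\theta'(z)-\kappa_S|\le H|(f_j-\rho_S)(c+Hz)|+H\big|(\rho_S-\psi')(c+Hz)-(\rho_S-\psi')(c)\big|+\tfrac12$$

is at most the left side of (3). By Lemma 1(a), tone $j$ contributes an error of at most $\eta|a_j|$. By Lemma 1(b), the input errors of child $S$ contribute at most $\mu\delta A_S$. Summing proves the claim. ∎

Lemma 2 holds in any unit of time. Only the chirp of a child *relative to its parent* enters (3).

## III. Hardware model

We count real arithmetic operations, comparisons, integer parts, and evaluations of sine, cosine and the window at unit cost. Window values can be tabulated in advance. Memory is counted in stored numbers, and constants in $O(\cdot)$ depend only on $d$.

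The algorithm uses two kernels. The first sums tones directly, as in [2], but on a very coarse grid. The second is the merge of Sec. II-B, which consists of pointwise products, batched FFTs and an indexed addition. Within a level, different frames and different parents are independent. The output is an ordinary sample buffer, so the GPU-to-DAC path of [2], [3] needs no change.

## IV. Software implementation

### A. Path length of a set of tones

Consider a block of $M$ samples, with $M$ a power of two. Rescale it to $s\in[-\frac12,\frac12]$, so that the samples lie at $s=-\frac12+m/M$. Let $\nu_j=d\phi_j/ds$ be the frequency in cycles per block.

For a polynomial $g=\sum_kg_ks^k$, define $\|g\|=\sum_k(k+1)2^k|g_k|$. This norm bounds both $|g|$ and $|g'|$ on the complex disc $|s|\le2$. For any ordering of the tones, define

$$\lambda_j=\sum_{k=2}^{j}\|\nu_k-\nu_{k-1}\|,\qquad \Lambda=\lambda_N .$$

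We call $\Lambda$ the *path length*. The triangle inequality gives $\|\nu_j-\nu_k\|\le|\lambda_j-\lambda_k|$.

### B. Playback pathway

**Theorem 1.** *Let $\Gamma$ be the least power of two exceeding $\max(M,\Lambda)$. All $M$ samples of the block can be computed with error at most $\varepsilon A$, using $O((N+\Gamma)\log(\Gamma/\varepsilon))$ operations and $O(N+\Gamma)$ memory.*

*Proof.* Let $P$ be the least power of two with $P\ge C_0\ln(\Gamma/\varepsilon)$, where $C_0$ is a large absolute constant. If $\Gamma<2P$, direct summation takes $O(NP)$ operations. Assume from now on that $\Gamma\ge2P$.

*Levels.* Start from $r_L=\log_2(\Gamma/P)$ and set $r_\ell=\lceil r_{\ell+1}/2\rceil$, stopping at $r_0=1$. Put $R_\ell=2^{r_\ell}$. Then

$$R_\ell\mid R_{\ell+1},\qquad R_{\ell+1}\le R_\ell^2,\qquad \sum_{\ell<L}R_\ell^{-1}\le1,\qquad \sum_{\ell=1}^Lr_\ell\le2r_L+L,$$

and $L=\lceil\log_2r_L\rceil\le\log_2P+2$.

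A level-$\ell$ group consists of the tones with a common value of $\lfloor\lambda_j/(PR_\ell)\rfloor$. These groups are nested. There are at most $\Gamma/(PR_\ell)$ of them, and any two tones in one group differ by at most $PR_\ell$ in norm. Level $L$ has a single group.

*Algorithm.* Take $Q=8P$ and $G=4P$, and sample level $\ell$ with spacing $1/(QR_\ell)$. Compute level 0 by direct summation. Obtain level $\ell+1$ from level $\ell$ by merging with $H=1/R_\ell$. Each child's reference frequency is the frequency of its first tone, and each parent's carrier is the phase of its first tone. The last grid has spacing $1/(8\Gamma)$ and contains all the required samples.

*Range of times.* Level $L$ is needed on $|s|\le\frac12$. If the kept half of a frame meets an interval, then the whole frame lies within $3H/4$ of that interval. Since the frame lengths of all levels sum to at most 1, every rectangle $c+H\mathcal D$ lies in $|\operatorname{Re}s|\le\frac54$, $|\operatorname{Im}s|\le\frac18$. It therefore lies in the disc $|s|\le2$. The polynomials are used outside the block only as formulas.

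*Error.* In the merge from level $\ell$, Lemma 2 applies with $b=PR_\ell$ and $\beta=PR_{\ell+1}\le PR_\ell^2$. Indeed, the left side of (3) is at most

$$1.56P+\tfrac12\le2P=(Q-G)/2 .$$

The error coefficients thus obey $\delta_0=0$ and $\delta_{\ell+1}=\eta+\mu\delta_\ell$, which gives

$$\delta_L\le\eta\mu^L=3e^{-\pi P/2}\exp\big(O(\log P\,\log\log P)\big).$$

For $C_0$ large enough, this is at most $e^{-P}\le\varepsilon$.

*Cost.* Forming the groups takes $O(N)$ operations. Level 0 has $O(P)$ sample times and costs $O(NP)$. The merge from level $\ell$ has $O(R_\ell)$ frames and $Q'=QR_{\ell+1}/R_\ell$. It costs

$$O(R_\ell)\left[\frac{\Gamma}{PR_\ell}\,Q\log Q+\frac{\Gamma}{PR_{\ell+1}}\,Q'\log Q'\right]=O\big(\Gamma(\log P+r_{\ell+1})\big).$$

Summing over the levels gives $O(\Gamma(\log^2P+\log\Gamma))=O(\Gamma P)$. Each level holds $O(\Gamma)$ samples, and only two levels are stored at once. ∎

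### C. Streaming pathway

**Theorem 2.** *Suppose every segment contains at least $T\ge N$ samples. A deterministic algorithm streams (1) indefinitely, with error at most $\varepsilon A$ at every sample. It uses $O(N)$ memory and starts after $O(N\log(N/\varepsilon))$ operations. Buffer underrun never occurs on a processor that performs, per sample period,*

*(a) $O(\log(N/\varepsilon))$ operations, if the tones are non-crossing;*

*(b) $O\big((1+(N^2/T)^{1/3})\log(N/\varepsilon)\big)$ operations, for arbitrary tones.*

*Proof.* In each case we choose a block length $M\le N$ and show that $\Lambda=O(N)$ on every block inside a segment.

(a) Let $M$ be the largest power of two not exceeding $N$. All norms on polynomials of degree at most $d$ are equivalent, so $\|g\|\le c_d\int_{-1/2}^{1/2}|g|$ for some constant $c_d$. Each difference $\nu_j-\nu_{j-1}$ is nonnegative on the block, so the integrals telescope:

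$$\Lambda\le c_d\sum_{j=2}^N\int_{-1/2}^{1/2}(\nu_j-\nu_{j-1})\,ds=c_d\int_{-1/2}^{1/2}(\nu_N-\nu_1)\,ds\le\frac{c_dM}{2}. \tag{4}$$

(b) Let $M$ be the largest power of two not exceeding $\min(N,(NT)^{1/3})$. Markov's inequality states that a polynomial $p$ of degree at most $d$ satisfies $\max|p'|\le(2d^2/T)\max|p|$ on an interval of length $T$. Applied repeatedly, it shows that the coefficient $\nu_{j,k}$ of $s^k$ in $\nu_j$ is $O(M(M/T)^k)$.

Sort the tones first by $\lfloor\nu_{j,1}\rfloor$ and then by $\nu_{j,0}$. This is the classical strip construction for short paths [16], and it produces $O(1+M^2/T)$ strips. Along the sorted list:

- The constant coefficient is monotone within each strip and lies in $[0,M/2]$. Its total variation is $O(M+M^3/T)$.
- The linear coefficient changes by less than 1 at each step within a strip, and the strips are visited in order. Its total variation is $O(N+M^2/T)$.
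- The higher coefficients change by $O(M^3/T^2)$ at each step. Their total variation is $O(NM^3/T^2)$.

All three are $O(N)$, because $M\le N\le T$ and $M^3\le NT$.

In both cases Theorem 1 computes a block in $O(N\log(N/\varepsilon))$ operations and $O(N)$ memory. This also covers the sorting and the rescaling of the polynomials.

For polynomial amplitudes, expand each $a_j$ in powers of $s$, apply Theorem 1 once per power, and combine the $d+1$ results. By equivalence of norms, the absolute coefficients of $a_j$ sum to $O(\max|a_j|)$. It therefore suffices to reduce $\varepsilon$ by a constant factor.

Finally, split each segment into runs of between $M/2$ and $M$ samples. Each run lies in a block of length $M$ inside the segment. Compute the next run while the current one is played. At least $M/2$ sample periods are available for this, so $O((N/M)\log(N/\varepsilon))$ operations per period suffice. Substituting the two choices of $M$ gives (a) and (b). ∎

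Trajectories need to be known only one run in advance. Each block is computed afresh from the phases in (1), so the approximation error does not accumulate in time.

**Corollary.** *Suppose non-crossing tones change their polynomials at individual integer times, at least $N$ samples apart for each tone. Then $O(\log N\,\log(N/\varepsilon))$ operations per sample suffice, with $A$ taken over the current block.*

*Proof.* Take $M$ as in (a). Each tone has at most two pieces in a block, and each piece is a disjoint union of $O(\log N)$ dyadic intervals. On each dyadic interval $J$, synthesize the $n_J$ tones assigned to it and add the results. By (4) and Theorem 1, this costs $O((n_J+|J|)\log(N/\varepsilon))$. Both $\sum_Jn_J$ and $\sum_J|J|$ are $O(N\log N)$. Each tone is counted once at each sample, so the errors sum to at most $\varepsilon A$. ∎

## V. Performance

### A. Optimality

For fixed phases and constant amplitudes, our algorithm is a linear circuit in the amplitudes. Its gates have the form $\gamma_1y_1+\gamma_2y_2$, with $|\gamma_1|+|\gamma_2|\le C$ for an absolute constant $C>1$. Morgenstern's determinant bound [17] states that if such a circuit has $g$ gates, every minor of its matrix has modulus at most $C^g$. The following consequence allows for approximation error.

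**Proposition.** *For some non-crossing segment of $2N$ samples, every such circuit with error at most $A/4$ has $\Omega(N\log N)$ gates.*

*Proof.* Take $\phi_j(t)=(j-1)t/(2N)$. The even samples of (1) form the discrete Fourier transform $Fa$, and all singular values of $F$ equal $\sqrt N$. The circuit computes $(F+E)a$, where every entry of $E$ has modulus at most $\frac14$.

The squared singular values of $E$ sum to at most $N^2/16$, so at most $N/4$ of the singular values exceed $\sqrt N/2$. Hence $F+E$ has at least $r=\lceil3N/4\rceil$ singular values of size at least $\sqrt N/2$. By the Cauchy–Binet formula, the squared moduli of its $r\times r$ minors sum to at least $(N/4)^r$. There are at most $4^N$ such minors, so $C^g\ge2^{-N}(\sqrt N/2)^r$. ∎

Theorem 2(a) is thus optimal in this model, in the worst case, whenever $\varepsilon\ge N^{-O(1)}$. The hard instance is static, so ordered chirping raises the worst-case cost by at most a constant factor. We claim no lower bound for unrestricted coefficients or for Theorem 2(b).

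### B. Chirping 10,000 tones simultaneously

The constants in Theorem 2 are not optimized. For a given workload it is better to apply Lemma 2 directly.

We take the tone count, band and sampling rate of the largest demonstration in [2]: $N=10^4$ tones in a 100 MHz band at 280 MS/s. The band has width $B=5/14$ cycles per sample. The amplitudes are constant. All tones move together during $T=2^{20}$ samples, or 3.7 ms:

$$f_j=(1-\sigma)u_j+\sigma v_j,\qquad \sigma(\tau)=10\tau^3-15\tau^4+6\tau^5,\qquad \tau=t/T .$$

Here $(u_j)$ and $(v_j)$ are *any* nondecreasing lists of start and finish frequencies in the band.

*Groups.* The numbers $(u_j-u_1)+(v_j-v_1)$ lie in $[0,5/7]$. Cut this interval into 420 cells of width $D_0=1/588$, and join them in tens to form 42 cells of width $D_1=10/588$. The cells define the groups of levels 0 and 1, and level 2 contains all tones.

In a group with cell width $D$, the range of $u$ and the range of $v$ add up to at most $D$. Its reference frequency is the minimum-jerk trajectory between the midpoints of those two ranges. A level-1 carrier is an integral of the group's reference frequency, and the level-2 carrier is zero. We use $Q=256$, $G=56$, and grid spacings 256, 32 and 1. The frame lengths are then $2^{16}$ and $2^{13}$.

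*Checking (3).* Every complex time $\tau=p+iq$ that occurs satisfies $-0.06\le p\le1.06$ and $|q|\le1/64$. In this region

$$|\sigma'(\tau)|=30\big[p^2(1-p)^2+q^2(p^2+(1-p)^2)+q^4\big]\le1.9 .$$

Also $-0.003\le\sigma(p)\le1.003$, so $|\sigma(\tau)|$ and $|1-\sigma(\tau)|$ are at most $1.003+1.9/64<1.04$. This gives the following parameters.

| Merge | Children / parents | $H$ | $Q'$ | $b$ | $\beta$ | Left side of (3) |
|---|---|---|---|---|---|---|
| $0\to1$ | 420 / 42 | $2^{16}$ | 2048 | $0.52D_0$ | $0.95D_1/T$ | $<96$ |
| $1\to2$ | 42 / 1 | $2^{13}$ | 8192 | $0.52D_1$ | $1.9B/T$ | $<98$ |

Both values are below $(Q-G)/2=100$.

*Error.* By Lemma 2 and (2), the error is at most

$$\eta(1+\mu)A<1.6\times10^{-8}A .$$

Suppose all amplitudes have modulus $a$, and the DAC's peak level is at least the nominal root-mean-square value $a\sqrt{N/2}$. The error is then below one tenth of the least significant bit of a 16-bit DAC.

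*Oscillator evaluations.* By an oscillator evaluation we mean evaluating a phase polynomial and its sine and cosine, followed by one scaling and one accumulation. The upper merge needs at most 257 frames. The lower merge needs at most 34 frames, which contain at most $35\cdot128=4480$ distinct level-0 times. Counting the tones, the carriers, and one evaluation for each $\kappa_S$ gives

$$4480\cdot10^4+34\cdot42\,(256+1024)+(34\cdot420+257\cdot42)<45\,T .$$

*Other arithmetic.* We use the standard counts of $5n\log_2n$ real operations for an $n$-point FFT, 6 for a complex product and 2 for a complex sum. In one frame, each child costs $Q(8+5\log_2Q)$ and each parent costs $Q'(3+5\log_2Q')$. The total is

$$34\,(420\cdot256\cdot48+42\cdot2048\cdot58)+257\,(42\cdot256\cdot48+8192\cdot68)<600\,T .$$

The move therefore costs **fewer than 45 oscillator evaluations and 600 further floating-point operations per sample**. Frames can be processed in time order, so output can begin before the whole move has been computed.

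Direct synthesis of the same move needs 10,000 oscillator evaluations per sample, although these require only the sine. The system of [2] sustained 55 to 76 at this sampling rate. The additional arithmetic here is below $0.17\times10^{12}$ operations per second, about 1% of the nominal single-precision rate of the GPU used there.

The intermediate level matters even at this size. A single merge of one-tone groups is a form of inverse-FFT synthesis. With the admissible choice $H=2^{13}$, $Q=128$, $G=56$, it needs about 156 evaluations and over 10,000 further operations per sample.

## VI. Summary and Outlook

We have reduced the cost of real-time synthesis of $N$ non-crossing chirps from $O(N)$ to $O(\log(N/\varepsilon))$ operations per sample, with linear memory and a worst-case error bound. At inverse-polynomial accuracy, this matches the lower bound for bounded-coefficient linear algorithms. Arbitrary crossings cost an extra factor of at most $O(1+(N^2/T)^{1/3})$.

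The analysis has several limitations. Operation counts do not determine throughput, which also depends on memory traffic. Rounding is not included, and single-precision arithmetic would not reach the error bound of Sec. V-B. The asymptotic gain over inverse-FFT synthesis requires $N^2\gg T$, since that method is already efficient for slower moves. As in [2], the 10,000-tone case is an rf benchmark, with tones closer together than a typical AOD resolves.

A GPU implementation is the natural next step. It also remains open whether the extra logarithm for individual breakpoints can be removed, and whether the exponent $1/3$ for crossing tones can be lowered.

## Appendix: Proof of Lemma 1

Let

$$K(u)=\frac{\sin\pi Qu}{Q\sin\pi u},\qquad\text{so that}\qquad I_\kappa g(x)=\sum_mg(x_m)\,e(\kappa(x-x_m))\,K(x-x_m).$$

The window is entire. On the real line, $0<w\le1$ and $\int w=\frac12$. Its definition and the bound $\operatorname{erfc}(y)\le e^{-y^2}$ for $y\ge0$ give

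$$|w(u+iy)|\le e^{\alpha y^2}w(u),\qquad w(\pm\tfrac12)\le\tfrac12e^{-\alpha/16}.$$

For $|x|\le\frac14$ they also give $w(x)\ge\frac12(1-e^{-\alpha/4})>1/2.01$, since $\alpha\ge16\pi$.

*Part (b).* We have $|K(u)|\le\min\{1,\,1/(2Q\operatorname{dist}(u,\mathbb Z))\}$. Modulo 1, the nodes are equally spaced by $1/Q$. The two nodes adjacent to $x$ contribute at most 2 to $\sum_m|K(x-x_m)|$. The others come in pairs at distance at least $k/Q$, for $1\le k<Q/2$, and each pair contributes at most $1/k$. The sum is therefore at most $3+\ln Q$. The bounds on $w$ complete the proof.

*Part (a).* Put $W=(Q-G)/2$ and $g(z)=w(z)\,e(\theta(z)-\kappa z)$. The polynomial $\theta(z)-\kappa z$ is real on the real axis, and its derivative is bounded by $W$ on $\mathcal D$. Hence

$$|g(u+iy)|\le w(u)\,e^{\alpha y^2+2\pi W|y|}\qquad\text{on }\mathcal D .$$

The claim is trivial if $x$ is a node, so assume it is not. The zeros of $\cos\pi Qz$ in $\mathcal D$ are exactly the nodes, and the only zero of $\sin\pi(z-x)$ there is $x$. The residue theorem gives

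$$g(x)-\sum_mg(x_m)K(x-x_m)=\frac{\cos\pi Qx}{2i}\oint_{\partial\mathcal D}\frac{g(z)\,dz}{\cos(\pi Qz)\,\sin\pi(z-x)}. \tag{5}$$

We estimate the right side using $\pi Q-2\pi W=\alpha/2$.

On the horizontal sides, $|\cos\pi Qz|\ge\sinh(\pi Q/4)$ and $|\sin\pi(z-x)|\ge\sinh(\pi/4)$. Since $\int w=\frac12$, these two sides together contribute at most

$$\frac{e^{\alpha/16+\pi W/2}}{2\sinh(\pi Q/4)\sinh(\pi/4)}=\frac{e^{-\alpha/16}}{(1-e^{-\pi Q/2})\sinh(\pi/4)}\le1.16\,e^{-\alpha/16}.$$

On the vertical sides, $|\cos\pi Qz|=\cosh\pi Qy\ge\frac12e^{\pi Q|y|}$, because $Q$ is even. Also $|\sin\pi(z-x)|\ge\cos\pi x\ge1/\sqrt2$. For $|y|\le\frac14$, the integrand is therefore at most

$$\sqrt2\,e^{-\alpha/16}e^{\alpha y^2-\alpha|y|/2}\le\sqrt2\,e^{-\alpha/16}e^{-\alpha|y|/4}.$$

These two sides together contribute at most $(8\sqrt2/\alpha)\,e^{-\alpha/16}\le0.23\,e^{-\alpha/16}$.

Thus (5) has modulus at most $1.39\,e^{-\pi G/8}$. Multiplying by $e(\kappa x)/w(x)$ gives the bound $1.39\cdot2.01\,e^{-\pi G/8}<\eta$. ∎
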